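\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wK}{\widetilde K}
\newcommand{\Rin}{\cR_{\mathrm{in}}}
\newcommand{\Rout}{\cR_{\mathrm{out}}}
\newcommand{\Rloc}{\cR_{\mathrm{loc}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\allowdisplaybreaks
\numberwithin{equation}{section}

\keywords{Riesz transform, harmonic oscillator, mixed norm spaces, one-sided weights, Hardy inequality, Laguerre expansions}
\subjclass[2020]{Primary: 42C10, 42B20. Secondary: 42B25, 42B35}

\begin{document}

\title[Radial weights for the Riesz transform]
{A characterization of the radial weights for the Riesz transform of the harmonic oscillator}
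\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the radial weights for which the Riesz transform $(\nabla+x)(-\Delta+|x|^2)^{-1/2}$ is bounded on the mixed norm space with radial exponent $p$ and angular exponent $q$, where $1<p,q<\infty$. The condition consists of two explicit inequalities on pairs of adjacent intervals. It does not depend on $q$, it is not invariant under duality, and it admits weights of critical Gaussian growth. Sufficiency is proved with one-sided operator-valued singular integrals. Necessity is obtained from lower bounds for Laguerre kernels and random spherical harmonics.
\end{abstract}

\maketitle

\section{Introduction}

Consider the harmonic oscillator $H=-\Delta+|x|^2$ on $\R^n$, $n\ge2$. It factors as $H=\delta^*\delta+n$ with $\delta=\nabla+x$, and this leads to the Riesz transform
\[
\cR f=\delta H^{-1/2}f,\qquad Rf=|\cR f|.
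\]
Since $R$ commutes with rotations, it is natural to study it on the spaces $L^{p,q}(w)$, in which an $L^q$ norm on the sphere is followed by an $L^p$ norm with weight $w$ in the radius. Our purpose is to find all the weights for which $R$ is bounded on these spaces.

The $L^p$ theory of $\cR$ goes back to S.~Thangavelu, see \cite{Th}. K.~Stempak and J.~L.~Torrea \cite{ST} showed that $\cR$ is a Calder\'on--Zygmund operator. \'O.~Ciaurri and L.~Roncal \cite[Theorem 2.1]{CR} proved that $R$ is bounded on $L^{p,2}(w)$ when $w$ is in the Muckenhoupt class $A_p^{n/2-1}$ of $(\R_+,r^{n-1}dr)$. P.~Boggarapu and Thangavelu \cite{BT} gave other proofs, one of which regards $\cR$ as an operator-valued singular integral in the radius. For the same weights, other angular exponents are reached by extrapolation, as in the work of J.~Duoandikoetxea and O.~Oruetxebarria \cite{DO}.

It is known that Muckenhoupt's condition is not necessary. Some Gaussian weights arise from the relation with the Ornstein--Uhlenbeck operator \cite{AT}. For general Schr\"odinger operators, B.~Bongioanni, E.~Harboure and O.~Salinas \cite{BHS} allowed a polynomial loss in the $A_p$ condition on large balls. J.~Bailey \cite{Ba} allowed an exponential loss in the Agmon distance, at an unspecified rate. His results apply to $\nabla H^{-1/2}$ on $L^p$ for $n\ge3$, with weights that need not be radial. He also showed that a local $A_p$ condition is necessary, and conjectured that the admissible weights lie between two of his classes. A similar gap between local necessary conditions and global sufficient ones is present in recent work on the Ornstein--Uhlenbeck maximal operator \cite{KM}. For the Hankel conjugate transform, where there is no potential, the weights were characterized by K.~F.~Andersen and R.~A.~Kerman \cite{AK}. We know of no earlier characterization for $R$, even for $p=q=2$.

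We replace the hypothesis of \cite{CR} by a necessary and sufficient condition, valid for all $1<p,q<\infty$. As in \cite{CR}, the weights are radial. The condition combines a local $A_p$ condition, two conditions of Hardy type, and a one-sided condition of the kind introduced by E.~Sawyer \cite{Sa}, imposed on $e^{-pr^2/2}w$. To reach it we keep the exact Gaussian factor of the kernel. Once this factor is removed, the part of $\cR$ that moves mass away from the origin is still a singular integral, far beyond the local scale $1/|x|$, and its cancellation has to be used. For the converse we test with spherical harmonics whose degree varies with the radius.

\section{The weights for the Riesz transform in mixed norm spaces}
\label{sec:results}

We write $x=rx'$ and $y=sy'$, with $r,s>0$ and $x',y'\in\Sp$. Let $\sigma$ be the surface measure and $d\mu=r^{n-1}dr$. A weight is a measurable function $w$ on $\R_+$ with $0<w<\infty$ almost everywhere. Given $w$, $1<p<\infty$ and an interval $E\subset\R_+$, set
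\[
\|h\|_E=\Big(\int_E|h|^pw\,d\mu\Big)^{1/p},\qquad
\|h\|_E^*=\Big(\int_E|h|^{p'}w^{1-p'}\,d\mu\Big)^{1/p'},
\]
where $1/p+1/p'=1$. These norms are dual with respect to $d\mu$. The mixed norm is
\[
\|f\|_{L^{p,q}(w)}=\big\||f|_q\big\|_{\R_+},\qquad
|f|_q(r)=\Big(\int_{\Sp}|f(rx')|^q\,d\sigma(x')\Big)^{1/q}.
\]

The weights are described by means of the functions
\[
\psi(r)=(1+r)^{1-n/2}e^{r^2/2},\qquad
\varphi_\pm(r)=(1+r)^{\pm1-n/2}e^{-r^2/2}.
\]
We say that $w\in\cW_p$ if there is a constant $A$ such that, for all $0<a<b<c<\infty$,
\begin{align}
\|\psi\|_{(a,b)}\,\|\varphi_+\|^*_{(b,c)}&\le A\min\Big\{1,\int_a^c\psi\varphi_+\,d\mu\Big\},\label{eq:W1}\\
\|\varphi_-\|_{(b,c)}\,\|\psi\|^*_{(a,b)}&\le A\min\Big\{1,\int_a^c\psi\varphi_-\,d\mu\Big\}.\label{eq:W2}
\end{align}
This is our main result.

\begin{thm}\label{th:main}
Let $n\ge2$, $1<p,q<\infty$, and let $w$ be a weight. There is a constant $C$ such that
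\begin{equation}\label{eq:main}
\|Rf\|_{L^{p,q}(w)}\le C\|f\|_{L^{p,q}(w)},\qquad f\in L^2(\R^n)\cap L^{p,q}(w),
\end{equation}
if and only if $w\in\cW_p$. In that case $C$ depends only on $n$, $p$, $q$ and $A$.
\end{thm}

For $q=p$ the theorem characterizes the radial weights for $R$ on $L^p(\R^n)$. For powers and Gaussians it gives the exact range, including the endpoints.

\begin{cor}\label{cor:gauss}
Let $w(r)=r^\gamma(1+r)^{\tau-\gamma}e^{\lambda pr^2/2}$ with $\gamma,\tau,\lambda\in\R$. Then \eqref{eq:main} holds if and only if $-n<\gamma<n(p-1)$ and
\[
\text{either}\quad -1<\lambda<1,\qquad\text{or}\quad \lambda=1\ \text{ and }\ \tau<\tfrac p2(n+2)-n.
\]
\end{cor}

By comparison, such a weight is in $A_p^{n/2-1}$ only when $\lambda=0$ and $-n<\gamma,\tau<n(p-1)$. Note also that $e^{r^2}\in\cW_2$ while $e^{-r^2}\notin\cW_2$. The conditions in \cite{CR,BHS,Ba} are invariant under $(w,p)\mapsto(w^{1-p'},p')$, so none of them describes the admissible weights, whatever the values of its parameters.

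It will be convenient to split \eqref{eq:W1} and \eqref{eq:W2} into four conditions:
\begin{align}
\|1\|_{(a,c)}\|1\|^*_{(a,c)}&\le A\mu((a,c)),&&0\le a<c,\quad c^2-a^2\le5,\tag{L}\label{L}\\
\|\psi\|_{(0,b)}\|\varphi_+\|^*_{(b,\infty)}&\le A,&&b>0,\tag{H$_+$}\label{Hp}\\
\|\varphi_-\|_{(b,\infty)}\|\psi\|^*_{(0,b)}&\le A,&&b>0,\tag{H$_-$}\label{Hm}\\
\|e^{-r^2/2}\|_{(b,c)}\|e^{r^2/2}\|^*_{(a,b)}&\le Ac^{n-1}(c-a),&&0<a<b<c\le4a.\tag{S}\label{S}
\end{align}
Their sufficiency is shown in Section~\ref{sec:suf} and their necessity in Section~\ref{sec:nec}. Theorem~\ref{th:main} and Corollary~\ref{cor:gauss} are deduced in Section~\ref{sec:proof}.

Notation. We write $U\lesssim V$ for $U\le CV$, and $U\simeq V$ if also $V\lesssim U$. The constants may depend on $n,p,q$ and, in weighted inequalities, on $A$.

\section{Weighted inequalities for the local, inward and outward parts}
\label{sec:suf}

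Throughout the paper $\rho=e^{-2t}$ and $\ep=(1-\rho^2)^{1/2}$. By Mehler's formula, the kernel of $e^{-tH}$ is
\[
G_t(x,y)=\pi^{-n/2}\rho^{n/2}\ep^{-n}e^{(s^2-r^2)/2}e^{-|y-\rho x|^2/\ep^2},
\]
and $\delta_xG_t=2\rho\ep^{-2}(y-\rho x)G_t$. According to \cite{ST}, $\cR$ is a Calder\'on--Zygmund operator with kernel $K=\pi^{-1/2}\int_0^\infty\delta_xG_t\,t^{-1/2}dt$. Thus
\begin{equation}\label{eq:kernel}
K(x,y)=e^{(s^2-r^2)/2}\wK(x,y),\qquad
\wK(x,y)=\int_0^1\beta(\rho)\ep^{-n-2}\Phi\Big(\frac{y-\rho x}{\ep}\Big)\,d\rho,
\end{equation}
where $\Phi(z)=ze^{-|z|^2}$ and $\beta(\rho)=c_n\rho^{n/2}\ep\,t^{-1/2}$, $c_n>0$. From $\ep^2/t=\int_0^4e^{-ut}du$ we get
\begin{equation}\label{eq:beta}
\beta(\rho)+\rho|\beta'(\rho)|\lesssim\rho^{n/2},\qquad\text{and}\qquad \beta(\rho)\simeq1\quad\text{for }\rho\ge1/2.
\end{equation}

Fix a smooth function $0\le\eta\le1$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Let $\Rin$ and $\Rout$ be the integral operators with kernels $\eta(s^2-r^2)K$ and $\eta(r^2-s^2)K$, and let $\Rloc=\cR-\Rin-\Rout$.

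\begin{thm}\label{th:suf}
Let $1<p,q<\infty$. The inequality $\|Tf\|_{L^{p,q}(w)}\lesssim\|f\|_{L^{p,q}(w)}$ holds for all bounded, compactly supported $f$ in each of these cases:
\begin{enumerate}[\rm(i)]
\item $T=\Rloc$ and $w$ satisfies \eqref{L};
\item $T=\Rin$ and $w$ satisfies \eqref{Hp};
\item $T=\Rout$ and $w$ satisfies \eqref{Hm} and \eqref{S}.
\end{enumerate}
\end{thm}

The proof rests on three propositions. If $|k(x,y)|$ depends only on $r$, $s$ and $x'\cdot y'$, put
\[
[k](r,s)=\int_{\Sp}|k(rx',sy')|\,d\sigma(y')=\int_{\Sp}|k(rx',sy')|\,d\sigma(x').
\]
By Schur's test, $[k](r,s)$ bounds the norm on $L^q(\Sp)$ of the operator with kernel $k(rx',sy')$. This device was used for $K$ in \cite{BT}.

\begin{prop}\label{prop:upper}
If $r^2-s^2\ge1$, then
\begin{equation}\label{eq:out}
[\wK]\lesssim\frac{(1+s)^{1-n/2}}{r^{n/2}(r-s)},\qquad
[\partial_r\wK]+\frac sr[\partial_s\wK]\lesssim\frac{(1+s)^{1-n/2}}{r^{n/2}(r-s)^2}.
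\end{equation}
If $s^2-r^2\ge1$, then
\begin{equation}\label{eq:in}
[K]\lesssim\psi(r)\varphi_+(s).
\end{equation}
\end{prop}

\begin{prop}\label{prop:critical}
Let $1<q<\infty$, $D\ge1$ and $\Omega_D=\{D/4<|x|<4D\}$. Then, uniformly in $D$,
\[
\big\|e^{|\cdot|^2/2}\cR(e^{-|\cdot|^2/2}g)\big\|_{L^q(\Omega_D)}\lesssim\|g\|_{L^q(\R^n)},\qquad g\in C_c^\infty(\Omega_D).
\]
\end{prop}

The third proposition is a version for intervals of known results on one-sided singular integrals; see \cite{AFM} for scalar kernels and \cite{CK} for operator-valued ones.

\begin{prop}\label{prop:onesided}
Let $X,Y$ be Banach spaces and $1<p,q<\infty$. Let $k:\R^2\to\mathcal L(X,Y)$ be a compactly supported $C^1$ function that vanishes for $s\ge r$ and satisfies
\[
\|\partial_rk(r,s)\|_{\mathrm{op}}+\|\partial_sk(r,s)\|_{\mathrm{op}}\le B(r-s)^{-2}.
\]
Assume that $TF(r)=\int k(r,s)F(s)\,ds$ has norm at most $B$ from $L^q(\R;X)$ to $L^q(\R;Y)$. Let $W$ be positive and integrable on a compact interval $E$, with
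\begin{equation}\label{eq:sawyer}
\Big(\int_b^cW\Big)^{1/p}\Big(\int_a^bW^{1-p'}\Big)^{1/p'}\le A(c-a)
\end{equation}
for all $a<b<c$ in $E$. Then, for bounded $F$ supported in $E$,
\[
\int_E|TF|_Y^pW\le C(p,q,A,B)\int_E|F|_X^pW.
\]
\end{prop}

We first derive the theorem. The propositions are proved in the subsections below.

\begin{proof}[Proof of Theorem \ref{th:suf}]
(i) We start from the known inequality
\begin{equation}\label{eq:Ap}
\|Rf\|_{L^{p,q}(v)}\le C\|f\|_{L^{p,q}(v)},\qquad v\in A_p^{n/2-1},
\end{equation}
in which $C$ is bounded in terms of $n,p,q$ and the Muckenhoupt constant of $v$. For $p=q$ it holds because $\cR$ is a Calder\'on--Zygmund operator and $v(|x|)\in A_q(\R^n)$, see \cite{DMOS}. The other values of $p$ follow by applying Rubio de Francia's extrapolation theorem (see \cite{Du} and \cite[Section 3.2]{CR}) to the pairs $(|f|_q,|Rf|_q)$.

For $k\ge0$ let $E_k=(\sqrt k,\sqrt{k+1})$, $E_k'=\{s>0:k-2<s^2<k+3\}$ and $f_k(y)=f(y)\chi_{E_k'}(s)$. Then $\Rloc f=\Rloc f_k$ for $r\in E_k$. If $r,s\in E_k'$ and $|r^2-s^2|\ge1$, Proposition~\ref{prop:upper} gives $[K]\lesssim(1+k)^{1-n/2}\simeq\mu(E_k')^{-1}$. Hence
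\[
|\Rloc f|_q\lesssim|Rf_k|_q+\frac1{\mu(E_k')}\int_{E_k'}|f|_q\,d\mu\qquad\text{on }E_k.
\]
In the variable $r^n$, condition \eqref{L} says that $w$ is an ordinary $A_p$ weight on $E_k'$. Repeated reflection in that variable extends it to a weight $v_k\in A_p^{n/2-1}$, with constant independent of $k$ (compare \cite{BHS}). We apply \eqref{eq:Ap} with $v_k$ to the first term, and H\"older's inequality and \eqref{L} to the second. This gives $\||\Rloc f|_q\|_{E_k}\lesssim\||f|_q\|_{E_k'}$. The intervals $E_k'$ have bounded overlap, and (i) follows.

(ii) By Muckenhoupt's theorem on Hardy's inequality \cite{Mu}, the operators
\[
\mathcal P_+h(r)=\psi(r)\int_r^\infty\varphi_+h\,d\mu,\qquad
\mathcal P_-h(r)=\varphi_-(r)\int_0^r\psi h\,d\mu
\]
have norm at most $C_pA$ on $L^p(w\,d\mu)$ under \eqref{Hp} and \eqref{Hm}, respectively. By \eqref{eq:in}, $|\Rin f|_q\lesssim\mathcal P_+|f|_q$.

(iii) Take for a moment $p=q$ and the weight $e^{qr^2/2}$. It clearly satisfies \eqref{L}. It also satisfies \eqref{Hp}, since for this weight
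\[
\|\psi\|_{(0,b)}\lesssim e^{b^2}(1+b)^{1-\frac n2+\frac{n-2}q},\qquad
\|\varphi_+\|^*_{(b,\infty)}\lesssim e^{-b^2}(1+b)^{1-\frac n2+\frac{n-2}{q'}}.
\]
By (i) and (ii), Proposition~\ref{prop:critical} therefore remains true with $\Rout$ in place of $\cR$. The kernel of $\Rout$ is bounded on $\Omega_D\times\Omega_D$, so the estimate extends to all $g\in L^q(\Omega_D)$.

Choose $\zeta\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$. Let $k(r,s)$ be the operator from $L^q(\Sp)$ to $L^q(\Sp;\mathbb C^n)$ with kernel
\[
\zeta(r/D)\zeta(s/D)\eta(r^2-s^2)s^{n-1}\wK(rx',sy').
\]
We have just shown that the corresponding $T$ is bounded on $L^q$, uniformly in $D\ge1$. The derivative bounds in Proposition~\ref{prop:onesided} follow from \eqref{eq:out}, also uniformly. Indeed, differentiating $\zeta$ or $s^{n-1}$ produces a factor $O(1/D)$, and $1/D\lesssim1/(r-s)$. Differentiating $\eta$ produces a factor $O(D)$ on a set where $r-s\simeq1/D$.

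Return now to the given $p$ and $w$. Let $E=[D/2,2D]$ and $W=e^{-pr^2/2}w$. Then $W$ is integrable on $E$ by \eqref{Hm}, and \eqref{S} gives \eqref{eq:sawyer} with constant $CA$. Put $F(s)=e^{s^2/2}f(s\,\cdot)\chi_E(s)$. For $D<r<2D$ we estimate the contribution of $s<D/2$ by \eqref{eq:out}, and find
\[
|\Rout f|_q(r)\lesssim\mathcal P_-|f|_q(r)+e^{-r^2/2}\|TF(r)\|_{L^q(\Sp)}.
\]
By Proposition~\ref{prop:onesided}, the norm $\|\cdot\|_{(D,2D)}$ of the last term is $\lesssim\||f|_q\|_E$. We sum the $p$-th powers over $D=1,2,4,\dots$. This finishes the proof, since $\Rout f=0$ for $r\le1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}
All three estimates reduce to the kernels
\[
\Gamma_k(x,y)=\int_0^1\rho^{n/2}\ep^{-n-k}e^{-|y-\rho x|^2/(2\ep^2)}\,d\rho,\qquad k=1,2,4.
\]

\begin{lem}\label{lem:Gamma}
If $r^2-s^2\ge1$, then
\[
[\Gamma_k](r,s)\lesssim\frac{(1+s)^{1-n/2}}{r^{1+n/2}}\Big(\frac r{r-s}\Big)^{k/2}.
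\]
\end{lem}

\begin{proof}
We have $|y-\rho x|\ge|s-\rho r|$ and $|y-\rho x|\ge\frac12(s+\rho r)|x'-y'|$. Therefore
\[
\int_{\Sp}e^{-|y-\rho x|^2/(2\ep^2)}d\sigma(y')\lesssim
\Big(\frac{\ep}{\ep+s+\rho r}\Big)^{n-1}e^{-(s-\rho r)^2/(4\ep^2)}.
\]
Here $\ep+\rho r\ge1$, because $r\ge1$. Moreover $\rho\le\frac{1+s}r\big(1+|s-\rho r|/\ep\big)$. It follows that
\[
[\Gamma_k]\lesssim\frac{(1+s)^{1-n/2}}{r^{n/2}}\int_0^1\ep^{-1-k}e^{-(s-\rho r)^2/(8\ep^2)}\,d\rho.
\]
Let $h=1-s/r$ and $\Lambda=r^2h\ge1/2$, and substitute $1-\rho=hu$. Since $hu\le\ep^2\le2hu$, the last integral is at most
\[
h^{(1-k)/2}\int_0^\infty u^{-(k+1)/2}e^{-\Lambda(u-1)^2/(16u)}\,du\lesssim h^{(1-k)/2}\Lambda^{-1/2}=\frac{h^{-k/2}}r.
\]
In the inequality, the range $1/2\le u\le2$ contributes $O(\Lambda^{-1/2})$, and the rest decays exponentially in $\Lambda$.
\end{proof}

\subsubsection{Size estimates}
By \eqref{eq:beta}, $|\wK|\lesssim\Gamma_2$, which gives the first half of \eqref{eq:out}. If $s^2-r^2\ge1$, we insert in \eqref{eq:kernel} the identities
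\[
|y-\rho x|^2=|x-\rho y|^2+\ep^2(s^2-r^2),\qquad y-\rho x=\ep^2y-\rho(x-\rho y).
\]
They yield
\[
|K(x,y)|\lesssim e^{(r^2-s^2)/2}\big(s\Gamma_1(y,x)+\Gamma_2(y,x)\big).
\]
Now \eqref{eq:in} follows from Lemma~\ref{lem:Gamma} with $r$ and $s$ interchanged, because $s/(s-r)\le2s^2$.

\subsubsection{Estimates for the derivatives}
Let $r^2-s^2\ge1$. For fixed $x'$ and $y$, put $\Psi(\rho,u)=\beta(\rho)\ep^{-n-2}\Phi((y-ux')/\ep)$, so that
\[
\wK=\frac1r\int_0^r\Psi(u/r,u)\,du.
\]
The integrand vanishes to infinite order at $u=r$, since $y\ne x$. Hence
\[
r\partial_r\wK=-\int_0^1(\Psi+\rho\,\partial_1\Psi)(\rho,\rho r)\,d\rho,
\]
where $\partial_1$ is the derivative in the first variable. By \eqref{eq:beta} and $d\ep/d\rho=-\rho/\ep$, we get $|r\partial_r\wK|\lesssim\Gamma_4$. On the other hand, applying $r\partial_r+s\partial_s$ to $\wK$ replaces $\Phi(z)$ by $z\cdot\nabla\Phi(z)$ in \eqref{eq:kernel}. The result is $O(\Gamma_2)$, and $\Gamma_2\le\Gamma_4$. Thus $|s\partial_s\wK|\lesssim\Gamma_4$ too, and Lemma~\ref{lem:Gamma} completes the proof of \eqref{eq:out}.

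\subsection{Proof of Proposition \ref{prop:critical}}
Let $Q_\ep g(x)=\int\ep^{-n}\Phi((y-x)/\ep)g(y)\,dy$. This operator has Fourier multiplier $C\ep\xi e^{-\ep^2|\xi|^2/4}$, and $\|Q_\ep g\|_\infty=O(\ep)$ for $g\in C_c^\infty$. So we may differentiate $H^{-1/2}=\pi^{-1/2}\int_0^\infty e^{-tH}t^{-1/2}dt$ under the integral sign, and
\[
e^{|x|^2/2}\cR(e^{-|\cdot|^2/2}g)(x)=\int_0^1\beta(\rho)\ep^{-2}(Q_\ep g)(\rho x)\,d\rho,
\]
with absolute convergence.

Let $k$ be the kernel of the part $\rho<1/2$. For $r,s\simeq D$, the first display in the proof of Lemma~\ref{lem:Gamma}, which is valid for all $r,s$, gives
\[
[k]\lesssim D^{1-n}\int_0^{1/2}e^{-(s-\rho r)^2/4}d\rho\lesssim D^{-n}.
\]
By Schur's test, this part is bounded on $L^q(\Omega_D)$ uniformly in $D$.

The remaining part is $\sum_{j\ge1}U_jg$, where $U_j$ corresponds to $\frac124^{-j}<1-\rho\le2\cdot4^{-j}$. On that range $\ep\simeq2^{-j}$. We bound the sum on $L^q(\R^n)$ by the Littlewood--Paley method of Duoandikoetxea and Rubio de Francia \cite{DR}. Write the identity as $\sum_{k\in\mathbb Z}\Pi_k$, where the $\Pi_k$ are the usual smooth projections to $2^{k-1}\le|\xi|\le2^{k+1}$. On a neighborhood of the annulus $k=j+l$, rescaled to unit size, the multiplier of $Q_\ep$ and each of its derivatives are $O(2^{-|l|})$. Hence $|Q_\ep\Pi_{j+l}g|\lesssim2^{-|l|}M\Pi_{j+l}g$, with $M$ the Hardy--Littlewood maximal operator. Consequently
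\[
|U_j\Pi_{j+l}g|\lesssim2^{-|l|}\mathcal MM\Pi_{j+l}g,\qquad
\mathcal Mh(x)=\sup_{0<u\le1/2}\frac1u\int_{1-u}^1|h(\rho x)|\,d\rho.
\]
On each ray, $r^{(n-1)/q}\mathcal Mh(rx')$ is dominated by the one-dimensional maximal function of $r^{(n-1)/q}h(rx')$. By the Fefferman--Stein inequality \cite{FS}, both $\mathcal M$ and $M$ are therefore bounded on $L^q(\R^n;\ell^2)$.

Since $1/2\le\rho<1$, the spectrum of $U_j\Pi_{j+l}g$ lies in $2^{j+l-2}\le|\xi|\le2^{j+l+1}$. The Littlewood--Paley inequalities now give, for every $N$,
\begin{align*}
\Big\|\sum_{j=1}^NU_jg\Big\|_{L^q}
&\lesssim\sum_{l\in\mathbb Z}\Big\|\Big(\sum_{j=1}^N|U_j\Pi_{j+l}g|^2\Big)^{1/2}\Big\|_{L^q}\\
&\lesssim\sum_{l\in\mathbb Z}2^{-|l|}\Big\|\Big(\sum_{k\in\mathbb Z}|\Pi_kg|^2\Big)^{1/2}\Big\|_{L^q}\lesssim\|g\|_{L^q}.
\end{align*}
We conclude by Fatou's lemma.

\subsection{Proof of Proposition \ref{prop:onesided}}
A weight on $\R$ belongs to Sawyer's class $A_p^-$ if it satisfies \eqref{eq:sawyer} for all real $a<b<c$. For $g\ge0$ let
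\[
M^-g(r)=\sup_{h>0}\frac1h\int_{r-h}^rg,\qquad
g^\#(r)=\sup_{h>0}\frac1h\int_{r-h}^r\Big(g(u)-\frac1h\int_{r-2h}^{r-h}g\Big)_+du.
\]
We use two facts about $V\in A_p^-$. First, there is $\theta\in(1,p)$ such that $M^-$ is bounded on $L^{p/\theta}(V)$ \cite{Sa}. Second, $\|M^-g\|_{L^p(V)}\le C\|g^\#\|_{L^p(V)}$ whenever the left side is finite \cite{MT}. The number $\theta$ and both bounds depend only on $p$ and the constant in \eqref{eq:sawyer}.

For $N\ge1$ define $W_N=\min\{N,\max\{W,1/N\}\}$ on $E$. Set $W_N=N$ to the left of $E$ and $W_N=1/N$ to its right. Taking the maximum or the minimum with a constant increases the constant in \eqref{eq:sawyer} by at most $1$. To see this, use Minkowski's inequality on the factor that increases, and monotonicity on the other. Next, split $(a,b)$ and $(b,c)$ into their parts inside and outside $E$. Every product involving an outer part is at most $c-a$, because $1/N\le W_N\le N$. So $W_N\in A_p^-$ uniformly in $N$.

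By the Calder\'on--Zygmund theorem for operator-valued kernels \cite{RRT}, $T$ is bounded from $L^\theta(\R;X)$ to $L^\theta(\R;Y)$. Let $g=|TF|_Y$, and fix $r$ and $h>0$. Put $F_1=F\chi_{(r-4h,r)}$ and $F_2=F\chi_{(-\infty,r-4h]}$. The support condition on $k$ gives $TF=TF_1+TF_2$ on $(r-2h,r)$. Therefore
\begin{align*}
\frac1h\int_{r-2h}^r\big|g(u)-|TF_2(r)|_Y\big|\,du
&\lesssim\Big(\frac1h\int_\R|TF_1|_Y^\theta\Big)^{1/\theta}+h\int_{-\infty}^{r-4h}\frac{|F(s)|_X}{(r-s)^2}\,ds\\
&\lesssim\big(M^-(|F|_X^\theta)(r)\big)^{1/\theta}.
\end{align*}
The same bound follows for $g^\#(r)$. Also $M^-g\in L^p(W_N)$, since $g$ and $W_N$ are bounded and $g$ has compact support. The two facts above give
\[
\int_\R g^pW_N\lesssim\int_E|F|_X^pW_N.
\]
As $W_N\le W+1$ on $E$, the result follows on letting $N\to\infty$.

\section{Lower bounds for Laguerre kernels and necessary conditions}
\label{sec:nec}

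This section contains the converse of Theorem~\ref{th:suf}. The constants in weighted inequalities may now depend on $w$.

\begin{thm}\label{th:nec}
If \eqref{eq:main} holds for some $1<p,q<\infty$, then $w$ satisfies \eqref{L}, \eqref{Hp}, \eqref{Hm} and \eqref{S}.
\end{thm}

Let $\alpha=n/2-1$, and let $\mathcal Y$ belong to the space $\mathcal H_j$ of spherical harmonics of degree $j$. On functions $h(r)\mathcal Y(x')$, the semigroup $e^{-tH}$ acts on $h$ through a Laguerre heat kernel (see \cite{Th,CR}). With respect to $d\mu$, this kernel is
\begin{align*}
G_t^j(r,s)&=\frac{(rs)^{-\alpha}}{\sinh2t}\,e^{-\frac12(r^2+s^2)\coth2t}I_{\alpha+j}(z)\\
&=\frac{(rs)^{-\alpha}}{\sinh2t}\,e^{(s^2-r^2)/2}e^{-(s-\rho r)^2/\ep^2}e^{-z}I_{\alpha+j}(z).
\end{align*}
Here $z=rs/\sinh2t=2\rho rs/\ep^2$, and $I_\nu$ is the modified Bessel function. Thus $H^{-1/2}(h\mathcal Y)=(P_jh)\mathcal Y$, where $P_j$ has the positive symmetric kernel
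\[
P_j(r,s)=\frac1{\sqrt\pi}\int_0^\infty G_t^j(r,s)t^{-1/2}\,dt.
\]
If $f(y)=h(s)$ is radial and $r$ is outside the support of $h$, then $x'\cdot\cR f(x)=\int K_0(r,s)h(s)\,d\mu(s)$, with
\[
K_0(r,s)=\int_{\Sp}x'\cdot K(x,y)\,d\sigma(y')=\frac1{\sqrt\pi}\int_0^\infty(\partial_r+r)G_t^0(r,s)t^{-1/2}\,dt.
\]

Two propositions are needed. For $q=2$ the first one is a consequence of orthogonality, as in \cite{CR,BT}.

\begin{prop}\label{prop:vector}
Assume \eqref{eq:main}. For every finite family of bounded functions $h_j\ge0$ with compact support in $\R_+$,
\[
\Big\|\Big(\sum_{j\ge1}\Big|\frac jrP_jh_j\Big|^2\Big)^{1/2}\Big\|_{\R_+}\lesssim\Big\|\Big(\sum_{j\ge1}h_j^2\Big)^{1/2}\Big\|_{\R_+}.
\]
\end{prop}

\begin{prop}\label{prop:lower}
The following bounds hold.
\begin{enumerate}[\rm(a)]
\item Let $\Lambda>1$ and $0<a<c\le\Lambda a$. There is $j\ge1$ such that, with a constant depending only on $n$ and $\Lambda$,
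\[
\frac jrP_j(r,s)\gtrsim\frac{e^{-|r^2-s^2|/2}}{c^{n-1}(c-a)},\qquad r,s\in(a,c).
\]
\item If $1\le j\le s\le2j$ and $r\ge2s$, then $\frac jrP_j(r,s)\gtrsim\varphi_-(r)\psi(s)(\log\frac rs)^{-1/2}$.
\item If $\sqrt{2n}\le r<s\le2r$, then $K_0(r,s)\gtrsim\psi(r)\varphi_+(s)(1+s^2-r^2)^{-1/2}$.
\item There is $r_0\in(0,1)$ such that $-K_0(r,s)\gtrsim r^{-n}$ and $\frac1sP_1(s,r)\gtrsim r^{-n}$ whenever $2s\le r\le r_0$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:nec}]
Let $k$ be one of the kernels $\frac jrP_j$ or $\pm K_0$. Let $E,F$ be open intervals, disjoint in the second case, and let $u,v$ be positive functions. Then
\begin{equation}\label{eq:test}
k(r,s)\ge u(r)v(s)\ \text{ on }E\times F\quad\Longrightarrow\quad\|u\|_E\|v\|_F^*\lesssim1.
\end{equation}
Indeed, Proposition~\ref{prop:vector}, or \eqref{eq:main} for radial functions, gives $\|u\|_E\int vh\,d\mu\lesssim\|h\|_F$ for all bounded $h\ge0$ with compact support in $F$. We then take the supremum over $\|h\|_F\le1$.

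\smallskip
\emph{Condition \eqref{S}.} By (a) and \eqref{eq:test}, for every $\Lambda>1$,
\begin{equation}\label{eq:SL}
\|e^{-r^2/2}\|_{(b,c)}\|e^{r^2/2}\|^*_{(a,b)}\le C_\Lambda c^{n-1}(c-a),\qquad a<b<c\le\Lambda a.
\end{equation}

\emph{Condition \eqref{L}.} Use (a) with $E=F=(a,c)$. This proves \eqref{L} when $c\le2a$, and shows that $w$ and $w^{1-p'}$ are integrable on compact subsets of $(0,\infty)$. For $4c\le r_0$, part (d) gives
\[
\|1\|_{(2c,4c)}\|1\|^*_{(0,c)}\lesssim c^n,\qquad \|1\|_{(0,c)}\|1\|^*_{(2c,4c)}\lesssim c^n.
\]
We multiply these and use H\"older's inequality in the form $\|1\|_{(2c,4c)}\|1\|^*_{(2c,4c)}\gtrsim c^n$. The result is $\|1\|_{(0,c)}\|1\|^*_{(0,c)}\lesssim c^n$. In particular, $w$ and $w^{1-p'}$ are $\mu$-integrable on all bounded intervals, so the last inequality extends to $c\le3$ with a larger constant. This covers the intervals in \eqref{L} with $c>2a$, since for them $c<3$ and $\mu((a,c))\simeq c^n$.

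\smallskip
\emph{Condition \eqref{Hp}.} For $u\ge N\ge2n$ let $F_u=(\sqrt u,\sqrt{u+N})$. Part (c) and H\"older's inequality give, respectively,
\begin{equation}\label{eq:blocks}
\|\psi\|_{F_u}\|\varphi_+\|^*_{F_{u+N}}\lesssim N^{1/2},\qquad
\|\psi\|_{F_u}\|\varphi_+\|^*_{F_u}\gtrsim N,
\end{equation}
with constants independent of $u$ and $N$. We can therefore fix $N$ so large that
\[
\|\psi\|_{F_u}\le\tfrac12\|\psi\|_{F_{u+N}},\qquad
\|\varphi_+\|^*_{F_{u+N}}\le\tfrac12\|\varphi_+\|^*_{F_u},\qquad u\ge N.
\]
For $u=b^2\ge3N$, summing geometric series we obtain
\[
\|\psi\|_{(0,b)}\lesssim\|\psi\|_{(\sqrt{2N},b)}\le2\|\psi\|_{F_{u-N}},\qquad
\|\varphi_+\|^*_{(b,\infty)}\le2\|\varphi_+\|^*_{F_u}.
\]
Then \eqref{Hp} follows from \eqref{eq:blocks}. For $b^2\le3N$ both factors in \eqref{Hp} are bounded.

\smallskip
\emph{Condition \eqref{Hm}.} For $i\ge0$ let $J_i=(2^i,2^{i+1})$ and $a_i=\|\varphi_-\|_{J_i}$. For a finitely supported sequence $\xi=(\xi_i)_{i\ge0}$ of nonnegative numbers, put
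\[
\mathcal N(\xi)=\Big(\sum_ia_i^p\xi_i^{p/2}\Big)^{2/p}.
\]
Take $h_j=\xi_i^{1/2}\varphi_-\chi_{J_i}$ for $j=2^i$, and $h_j=0$ for all other $j$. Since $\int_{J_i}\psi\varphi_-\,d\mu\simeq1$, part (b) gives
\[
\frac jrP_jh_j(r)\gtrsim\varphi_-(r)\Big(\frac{\xi_i}{l-i}\Big)^{1/2},\qquad j=2^i,\quad r\in J_l,\quad l\ge i+2.
\]
Let $\omega_m=1/m$ for $2\le m\le N$, and $\omega_m=0$ otherwise. By Proposition~\ref{prop:vector},
\begin{equation}\label{eq:conv}
\mathcal N(\omega*\xi)\le C_0\,\mathcal N(\xi),
\end{equation}
with $C_0$ independent of $N$. As the harmonic series diverges, we may choose $N$ with $\sum\omega_m\ge2C_0$. Then choose $k$ with $2^k\ge4kN$. The $k$-fold convolution $\omega^{*k}$ is supported in $[1,kN]$ and has sum at least $(2C_0)^k$. So $\omega^{*k}_m\ge4C_0^k$ for some $m\ge1$. Apply \eqref{eq:conv} $k$ times, starting with the $i$-th unit sequence. We get $4C_0^ka_{i+m}^2\le C_0^ka_i^2$, that is,
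\[
a_{i+m}\le\tfrac12a_i,\qquad i\ge0.
\]

It follows that $B(b)=\|\varphi_-\|_{(b,\infty)}$ is finite for $b\ge0$, and $B(2^{i+m})\le\frac12B(2^i)$. Hence, for $b\ge1$,
\[
B(b)\le3\|\varphi_-\|_{(b,2^{m+1}b)},\qquad B(2^ib)\lesssim2^{-i/m}B(b).
\]
The first inequality and \eqref{eq:SL} with $\Lambda=2^{m+2}$ show that $B(b)\|\psi\|^*_{(b/2,b)}\lesssim1$ for $b\ge1$. By the second,
\[
B(b)\|\psi\|^*_{(1,b)}\lesssim\sum_{i\ge0:\,2^i\le b}2^{-i/m}B(2^{-i}b)\|\psi\|^*_{(2^{-i-1}b,\,2^{-i}b)}\lesssim1.
\]
Since $B(0)$ and $\|\psi\|^*_{(0,1)}$ are finite, this proves \eqref{Hm}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:vector}}
We randomize in the manner of Marcinkiewicz and Zygmund. Let $\{\mathcal Y_{j,\ell}\}_\ell$ be a real orthonormal basis of $\mathcal H_j$, let $g_{j,\ell}$ be independent standard Gaussian variables, and set
\[
Z_j=\Big(\frac{\sigma(\Sp)}{\dim\mathcal H_j}\Big)^{1/2}\sum_\ell g_{j,\ell}\mathcal Y_{j,\ell}.
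\]
The law of $Z_j$ is rotation invariant. Denoting by $\nabla_0$ the spherical gradient, we thus have, at every $x'$,
\[
\E Z_j(x')^2=1,\qquad\E|\nabla_0Z_j(x')|^2=j(j+n-2)\ge j^2.
\]
Let $f=\sum_jh_j(r)Z_j(x')$. The tangential component of $\cR f$ is the centered Gaussian vector $V=\sum_jr^{-1}P_jh_j(r)\nabla_0Z_j(x')$. Put $m=\max\{p,q\}$. By H\"older's inequality and the equivalence of Gaussian moments, for each $r$,
\begin{align*}
\E|Rf|_q^p&\gtrsim\Big(\int_{\Sp}\E|V|\,d\sigma\Big)^p\gtrsim\Big(\sum_j\Big|\frac jrP_jh_j\Big|^2\Big)^{p/2},\\
\E|f|_q^p&\lesssim\Big(\int_{\Sp}\E|f|^m\,d\sigma\Big)^{p/m}\simeq\Big(\sum_jh_j^2\Big)^{p/2}.
\end{align*}
It remains to take expectations in the $p$-th power of \eqref{eq:main}.

\subsection{Proof of Proposition \ref{prop:lower}}
We need a bound that is uniform in the order of the Bessel function.

\begin{lem}\label{lem:bessel}
Let $\kappa>0$. If $j\ge1$, $z\ge\kappa j^2$ and $|s-\rho r|\le\ep/\kappa$, then
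\[
G_t^j(r,s)\gtrsim(\sinh2t)^{-1/2}(rs)^{(1-n)/2}e^{(s^2-r^2)/2},
\]
with a constant depending only on $n$ and $\kappa$.
\end{lem}

\begin{proof}
Let $\nu=\alpha+j$. We must show that $e^{-z}I_\nu(z)\gtrsim z^{-1/2}$. For $j\le\max\{n,2/\kappa\}$ this follows from the positivity of $I_\nu$ and its asymptotics at infinity. For larger $j$ we have $\nu\ge3/2$ and $\nu+1/2\le2j$. Poisson's integral \cite[10.32.2]{NIST} and Jensen's inequality give
\begin{align*}
\sqrt{2\pi z}\,e^{-z}I_\nu(z)&=\frac1{\Gamma(\nu+\frac12)}\int_0^\infty e^{-u}u^{\nu-\frac12}\Big(1-\frac u{2z}\Big)_+^{\nu-\frac12}du\\
&\ge\Big(1-\frac{\nu+\frac12}{2z}\Big)_+^{\nu-\frac12}\ge\Big(1-\frac1{\kappa j}\Big)^{2j}\ge e^{-4/\kappa}.\qedhere
\end{align*}
\end{proof}

\subsubsection{Proof of {\rm(a)}}
By the symmetry of $P_j$ we may assume $s\le r$. Let
\[
\ell=c-a,\qquad T=\min\{\ell^2,\ell/c\}\le1,\qquad j=\lceil c/\sqrt T\rceil\simeq c/\sqrt T.
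\]
For $t\lesssim T$ we have $\sinh2t\simeq\ep^2\simeq t$ and $z\gtrsim j^2$.

Suppose that $c\ell\le1$, so that $T=\ell^2$. For $T/2<t<T$ we have $|s-\rho r|\le\ell+2tc\le3\ell\lesssim\ep$. Lemma~\ref{lem:bessel} gives $P_j(r,s)\gtrsim c^{1-n}e^{(s^2-r^2)/2}$. This suffices, since $j/r\gtrsim1/\ell$.

Suppose that $c\ell>1$, so that $T=\ell/c>c^{-2}$. Put
\[
t_1=\tfrac12\log(r/s)+c^{-2}\lesssim T,\qquad h=\sqrt{t_1}/c,
\]
and note that $c^{-2}\le h\le t_1$. For $t_1<t<t_1+h$ we have $t\simeq t_1$ and
\[
|s-\rho r|\le2s\big(t-\tfrac12\log(r/s)\big)\le4ch=4\sqrt{t_1}\lesssim\ep.
\]
By Lemma~\ref{lem:bessel},
\begin{equation}\label{eq:window}
\int_{t_1}^{t_1+h}G_t^j(r,s)t^{-1/2}\,dt\gtrsim\frac{c^{1-n}e^{(s^2-r^2)/2}}{c\sqrt{t_1}}.
\end{equation}
We multiply by $j/r\gtrsim T^{-1/2}$ and use $c\sqrt{t_1T}\lesssim cT=\ell$.

\subsubsection{Proof of {\rm(b)}}
Restrict the integral defining $P_j$ to $(s-\frac12)/r<\rho<s/r$. There $\ep\simeq1$, $\sinh2t\simeq r/s$, $t\simeq\log(r/s)$ and $z\ge s^2\ge j^2$. The corresponding interval in $t$ has length at least $1/(4s)$. Lemma~\ref{lem:bessel} gives
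\[
P_j(r,s)\gtrsim(rs)^{-n/2}e^{(s^2-r^2)/2}\big(\log(r/s)\big)^{-1/2},
\]
and we multiply by $j/r\simeq s/r$.

\subsubsection{Proof of {\rm(c)}}
From $(z^{-\alpha}I_\alpha)'=z^{-\alpha}I_{\alpha+1}$ we find
\[
(\partial_r+r)G_t^0=2\rho\ep^{-2}\big(sG_t^1-\rho rG_t^0\big).
\]
The recurrence $I_\alpha=I_{\alpha+2}+\frac nzI_{\alpha+1}$ and the inequality $I_{\alpha+2}\le I_{\alpha+1}$ (see \cite[\S\S10.29, 10.37]{NIST}) give $G_t^0\le(1+n/z)G_t^1$. Also $s-\rho r\ge s\ep^2/2$ and $\rho r/z=\ep^2/(2s)$. Consequently, for every $t>0$,
\[
(\partial_r+r)G_t^0\ge\rho\Big(s-\frac ns\Big)G_t^1\ge\frac{\rho s}2G_t^1.
\]
We now repeat the computation leading to \eqref{eq:window}, with $r$ and $s$ interchanged, $c=s$ and $j=1$. This time
\[
t_1=\tfrac12\log(s/r)+s^{-2}\simeq(1+s^2-r^2)/s^2\lesssim1,
\]
so $\rho\simeq1$ and $z\gtrsim1$ on the interval of integration. We obtain
\[
K_0(r,s)\gtrsim s^{2-n}e^{(r^2-s^2)/2}(1+s^2-r^2)^{-1/2},
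\]
which is (c).

\subsubsection{Proof of {\rm(d)}}
Let $2s\le r\le1/3$. By \eqref{eq:kernel},
\[
-x'\cdot\wK(x,y)=\int_0^1\beta(\rho)\ep^{-n-3}(\rho r-x'\cdot y)e^{-|y-\rho x|^2/\ep^2}\,d\rho.
\]
The part $\rho<3/4$ is $O(r)$. For $\rho\ge3/4$ we have $\rho r-x'\cdot y\ge r/4$, and the range $r^2<1-\rho<2r^2$ alone contributes $\gtrsim r^{-n}$. This proves the first bound if $r_0$ is small.

For $r^2<t<2r^2$ we have $z\simeq s/r$, $I_{\alpha+1}(z)\simeq z^{\alpha+1}$ and $|s-\rho r|\lesssim\ep$. Hence $G_t^1(r,s)\gtrsim sr^{-n-1}$ there, and $P_1(s,r)=P_1(r,s)\gtrsim sr^{-n}$.

\section{Proof of Theorem \ref{th:main} and Corollary \ref{cor:gauss}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Under \eqref{L}, \eqref{Hp}, \eqref{Hm} and \eqref{S}, Theorem~\ref{th:suf} gives \eqref{eq:main} for bounded functions with compact support. The general case follows by truncation, the $L^2$ boundedness of $\cR$, and Fatou's lemma. Theorem~\ref{th:nec} is the converse. It remains to see that the four conditions are equivalent to $w\in\cW_p$. We use the fact that $\psi$ and $\varphi_\pm$ vary by a bounded factor on any interval $(a,c)$ with $c^2-a^2\le5$.

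Let $w\in\cW_p$. Letting $a\to0$ and $c\to\infty$ gives \eqref{Hp} and \eqref{Hm}. If $c\le4a$, then $1+r\simeq1+c$ on $(a,c)$, so \eqref{eq:W2} gives \eqref{S}. If $c^2-a^2\le5$, then \eqref{eq:W1} and \eqref{eq:W2} give
\[
\|1\|_{(a,b)}\|1\|^*_{(b,c)}+\|1\|_{(b,c)}\|1\|^*_{(a,b)}\lesssim\mu((a,c)).
\]
Since $\|1\|_{(a,c)}<\infty$ by \eqref{Hp}, we can choose $b$ with $\|1\|_{(a,b)}=\|1\|_{(b,c)}$, and \eqref{L} follows. In each case the constant is at most $C(n,p)A$.

Conversely, assume the four conditions, and recall that $\psi\varphi_+=(1+r)^{2-n}$ and $\psi\varphi_-=(1+r)^{-n}$. If $c^2-a^2\le5$, both integrals $\int_a^c\psi\varphi_\pm\,d\mu$ are bounded, and \eqref{L} gives \eqref{eq:W1} and \eqref{eq:W2}. Let $c^2-a^2>5$. Then $\int_a^c\psi\varphi_+\,d\mu\gtrsim1$, so \eqref{eq:W1} follows from \eqref{Hp}. If $c\le2a$, then \eqref{eq:W2} follows from \eqref{S}. If $c>2a$, then $\int_a^c\psi\varphi_-\,d\mu\gtrsim1$ because $c>2$, and \eqref{eq:W2} follows from \eqref{Hm}.
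\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
Condition \eqref{L} holds exactly when $-n<\gamma<n(p-1)$. Assume this, and put $\kappa=1+n/2-(n+\tau)/p$. For $r\ge1$,
\begin{align*}
\psi^pw\,d\mu&\simeq\big(r^{2-\kappa}e^{(1+\lambda)r^2/2}\big)^p\frac{dr}r,&
\varphi_+^{p'}w^{1-p'}d\mu&\simeq\big(r^\kappa e^{-(1+\lambda)r^2/2}\big)^{p'}\frac{dr}r,\\
\varphi_-^pw\,d\mu&\simeq\big(r^{-\kappa}e^{-(1-\lambda)r^2/2}\big)^p\frac{dr}r,&
\psi^{p'}w^{1-p'}d\mu&\simeq\big(r^\kappa e^{(1-\lambda)r^2/2}\big)^{p'}\frac{dr}r.
\end{align*}
If $\lambda>-1$, the product in \eqref{Hp} is $\simeq b^{2-\kappa-2/p}b^{\kappa-2/p'}=1$ for large $b$. If $\lambda\le-1$, the intervals $(b/2,b)$ and $(b,2b)$ show that it is $\gtrsim b^2$. The product in \eqref{Hm} is bounded if $\lambda<1$, or if $\lambda=1$ and $\kappa>0$. In all other cases its first factor is infinite. Finally, \eqref{S} holds for $\lambda\le1$, because $e^{-pr^2/2}w$ is then comparable to a nonincreasing function on $(a,4a)$, uniformly in $a$.
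\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} I. Abu-Falahah and J. L. Torrea, Hermite function expansions versus Hermite polynomial expansions, \emph{Glasg. Math. J.} \textbf{48} (2006), 203--215.

\bibitem{AFM} H. Aimar, L. Forzani, and F. J. Mart\'in-Reyes, On weighted inequalities for singular integrals, \emph{Proc. Amer. Math. Soc.} \textbf{125} (1997), 2057--2064.

\bibitem{AK} K. F. Andersen and R. A. Kerman, Weighted norm inequalities for generalized Hankel conjugate transformations, \emph{Studia Math.} \textbf{71} (1981), 15--26.

\bibitem{Ba} J. Bailey, Weights of exponential growth and decay for Schr\"odinger-type operators, \emph{J. Funct. Anal.} \textbf{281} (2021); arXiv:2002.01026.

\bibitem{BT} P. Boggarapu and S. Thangavelu, Revisiting Riesz transforms for Hermite and special Hermite operators, arXiv:1310.1999.

\bibitem{BHS} B. Bongioanni, E. Harboure, and O. Salinas, Classes of weights related to Schr\"odinger operators, \emph{J. Math. Anal. Appl.} \textbf{373} (2011), 563--579.

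\bibitem{CK} R. Chill and S. Kr\'ol, Weighted inequalities for singular integral operators on the half-line, \emph{Studia Math.} \textbf{243} (2018), 171--206.

\bibitem{CR} \'O. Ciaurri and L. Roncal, The Riesz transform for the harmonic oscillator in spherical coordinates, \emph{Constr. Approx.} \textbf{40} (2014), 447--472; arXiv:1304.0702.

\bibitem{Du} J. Duoandikoetxea, Extrapolation of weights revisited: new proofs and sharp bounds, \emph{J. Funct. Anal.} \textbf{260} (2011), 1886--1901.

\bibitem{DMOS} J. Duoandikoetxea, A. Moyua, O. Oruetxebarria, and E. Seijo, Radial $A_p$ weights with applications to the disc multiplier and the Bochner--Riesz operators, \emph{Indiana Univ. Math. J.} \textbf{57} (2008), 1261--1281.

\bibitem{DO} J. Duoandikoetxea and O. Oruetxebarria, Weighted mixed-norm inequalities through extrapolation, \emph{Math. Nachr.} \textbf{292} (2019), 1482--1489.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, Maximal and singular integral operators via Fourier transform estimates, \emph{Invent. Math.} \textbf{84} (1986), 541--561.

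\bibitem{FS} C. Fefferman and E. M. Stein, Some maximal inequalities, \emph{Amer. J. Math.} \textbf{93} (1971), 107--115.

\bibitem{KM} C. Kriegler and J. Moukambi, Ornstein--Uhlenbeck semigroup maximal operator on weighted $L^p$ space, arXiv:2609.28571.

\bibitem{MT} F. J. Mart\'in-Reyes and A. de la Torre, One-sided BMO spaces, \emph{J. London Math. Soc. (2)} \textbf{49} (1994), 529--542.

\bibitem{Mu} B. Muckenhoupt, Hardy's inequality with weights, \emph{Studia Math.} \textbf{44} (1972), 31--38.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{RRT} J. L. Rubio de Francia, F. J. Ruiz, and J. L. Torrea, Calder\'on--Zygmund theory for operator-valued kernels, \emph{Adv. Math.} \textbf{62} (1986), 7--48.

\bibitem{Sa} E. Sawyer, Weighted inequalities for the one-sided Hardy--Littlewood maximal functions, \emph{Trans. Amer. Math. Soc.} \textbf{297} (1986), 53--61.

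\bibitem{ST} K. Stempak and J. L. Torrea, Poisson integrals and Riesz transforms for Hermite function expansions with weights, \emph{J. Funct. Anal.} \textbf{202} (2003), 443--472.

\bibitem{Th} S. Thangavelu, \emph{Lectures on Hermite and Laguerre Expansions}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
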